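\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd,enumerate}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\topdeg}{topdeg}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\pd}{pd}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\lto}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}
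\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp degree bounds for generators of local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kustin, Polini, and Ulrich bounded the generator degrees of $\HH^s_\m(M)$ by the twists in position $d-s-t$ of an approximate resolution of $M$. Their theorem requires a Cohen-Macaulay ring, the vanishing of the next $t-1$ local cohomology modules, and homology of dimension at most $s+j$ in position $j$. We prove an inequality that needs neither of the first two assumptions and allows dimension $s+j+t$, the largest value possible. Under the original assumptions we also replace their constant, the sum of the $t$ largest generator degrees of $\m$, by a maximum over chains of prime ideals. The new constant is optimal for several classes of rings, including weighted polynomial rings and normal semigroup rings.

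The results are applied to symbolic powers of monomial curves, to linear sections of projective schemes, and to the equations of Rees algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a non-negatively graded Cohen-Macaulay ring of dimension $d$ with maximal homogeneous ideal $\m$, and let $C_\bullet$ be a homogeneous complex of finitely generated $R$-modules with $\HH_0(C_\bullet)=M$. Write $b_0$ for the maximal generator degree. If $C_\bullet$ is close enough to a free resolution, then $\HH^i_\m(M)$ vanishes in degrees above $b_0(C_{d-i})+a(R)$. This principle is due to Gruson, Lazarsfeld, and Peskine \cite[1.6]{GLP}. Kustin, Polini, and Ulrich discovered that the \emph{generators} of a local cohomology module are controlled by an earlier term of the complex. To state their main theorem \cite[4.3]{KPU}, let $R_0$ be a factor ring of a local Gorenstein ring, fix $s\ge 0$ and $t\ge 1$ with $c=d-s-t\ge 0$, and assume that
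\begin{enumerate}[\rm(i)]
\item $\HH^s_\m(M)$ is finitely generated,
\item $\HH^\ell_\m(M)=0$ for $s<\ell<s+t$,
\item $\dim \HH_j(C_\bullet)\le s+j$ for $1\le j<c+t$, and
\item $\depth C_j\ge\min\{d,s+j+t+1\}$ for $0\le j<c+t$.
\end{enumerate}
Then
\begin{equation}\label{KPUbound}
b_0(\HH^s_\m(M))\le b_0(C_c)+a(R)+\Theta_t,
\end{equation}
where $\Theta_t$ is the sum of the $t$ largest degrees of minimal generators of $\m$. (Their index $i$ is $d-s$ here. Their further hypothesis, on the duals of the $C_j$, follows from (iv).) We know of no later improvement of this theorem.

Our main result, Theorem~\ref{main}, strengthens it in four ways.

First, hypothesis (iii) can be relaxed to
\[
\dim \HH_j(C_\bullet)\le s+j+t\quad\text{for }1\le j<c,
\]
and (iv) is needed only for $j<c$. Example~\ref{dimsharp} shows that \eqref{KPUbound} fails if this dimension bound is raised by one in any single position.

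Second, the constant can be lowered. Under the relaxed hypotheses we obtain a constant $\sigma_t\le\Theta_t$. Under (iii) we obtain
\[
\phi_t=\max\Big\{\sum_{i=1}^t\indeg(\m/\p_i)\ \Big|\ \p_1\subset\dots\subset\p_t\subset\m\text{ primes},\ \dim R/\p_i=d-i+1\Big\}\le\sigma_t,
\]
where $\indeg(\m/\p)$ is the least degree of a form of $\m$ outside $\p$. For a weighted polynomial ring, $\phi_t$ is the sum of the $t$ \emph{smallest} weights, whereas $\Theta_t$ is the sum of the $t$ largest. Proposition~\ref{sharp} shows that $\phi_t$ is optimal, for all $s$ and $t$, over these rings, over Cohen-Macaulay Stanley-Reisner rings, and over normal semigroup rings, with arbitrary positive weights. For a standard graded algebra over a field all three constants equal $t$, which is already optimal.

Third, the remaining hypotheses can be dropped. Condition (i) is unnecessary if $R_0$ is Artinian. Condition (ii), condition (iv), and the Cohen-Macaulay property of $R$ are replaced by explicit terms in the inequality. For example, if $R$ is a standard graded Cohen-Macaulay algebra over a field, (iv) holds, and $\m^{\kappa_\ell}$ annihilates $\HH^\ell_\m(M)$ for $s<\ell<s+t$, then Corollary~\ref{ann} gives
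\[
b_0(\HH^s_\m(M))\le b_0(C_c)+a(R)+t+\kappa_{s+1}+\dots+\kappa_{s+t-1}.
\]
The same corollary has a version that applies to every module $M$.

Fourth, the theorem bounds the top degree of $\HH^s_\m(M)/I\HH^s_\m(M)$ for any homogeneous ideal $I$ of large enough codimension. The choice $I=\m$ gives generator degrees, and annihilators give top degrees.

The proofs are in Sections~\ref{test} and~\ref{bounds} and use no duality. We cut $C_\bullet$ by $t$ elements of $I$, which need not be homogeneous, and we recover the degrees by mapping their Koszul complex to a homogeneous complex with small twists. Several ingredients have precedents. Cutting by linear forms is Mumford's method. Nagel and Schenzel \cite{NS} used it to bound the generator degrees of a local cohomology module by the top degrees of the higher ones, and they combined such bounds with annihilators; the correction terms in Theorem~\ref{main} and the induction in Corollary~\ref{ann} follow their approach. Eisenbud, Huneke, and Ulrich \cite[Sections 4 and 5]{EHU} read bounds from a single shift of a resolution by using linear sections or regular sequences in an annihilator. Versions of the principle of \cite{GLP} without depth conditions are in \cite{C,CS}. The shortage of homogeneous regular elements of small degree in weighted rings is discussed by Brown and Erman \cite{BE}, who bound Betti numbers by sums of weights. The use of chains of primes was suggested by the adelic description of cohomology due to Parshin and Beilinson (see \cite{H}), although no adeles appear below.

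Section~\ref{sharpness} treats sharpness, and Section~\ref{apps} contains applications. In the bound of \cite[5.2]{KPU} for the symbolic square of a monomial curve, the largest generator of the semigroup is replaced by the smallest. The bound of \cite[5.7]{KPU} for linear sections is extended to two-dimensional $\Tor$ modules. Finally, Corollary~\ref{fiber} settles a case of a conjecture of Eisenbud and Ulrich on symmetric algebras.

\section{Notation and preliminary facts}

\begin{chunk}\label{ring}
Throughout, $R$ is a non-negatively graded Noetherian ring, $R_0$ is local, $\m$ is the maximal homogeneous ideal, and $d=\dim R$. We write $A=R_\m$ and identify the primes of $A$ with the primes of $R$ inside $\m$. Dimension and depth are computed after localizing at $\m$; this does not change the dimension of a finitely generated graded module. The zero module has dimension $-\infty$ and depth $\infty$. For a homogeneous ideal $I$, the ideal generated by the forms in $I$ of degree at most $n$ is denoted $I_{\le n}$.
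\end{chunk}

\begin{chunk}
For a graded module $N$, we let $\topdeg N$ and $\indeg N$ be the supremum and the infimum of $\{n\mid N_n\ne0\}$, and we let $b_0(N)$ be the infimum of the integers $b$ such that $N$ is generated in degrees at most $b$. We put $a_q(N)=\topdeg\HH^q_\m(N)$ and $a(R)=a_d(R)$. If $N$ is finitely generated, then $b_i(N)=\topdeg\Tor_i^R(N,R/\m)$.
\end{chunk}

\begin{chunk}\label{nak}
If $R_0$ is Artinian or $N$ is finitely generated, then $b_0(N)\le\topdeg(N/IN)$ for every homogeneous ideal $I\subset\m$. Indeed, for $n>\topdeg(N/IN)$ the $R_0$-module $[N/R_+N]_n$ equals its product with the maximal ideal of $R_0$, so it vanishes by Nakayama's Lemma.
\end{chunk}

\begin{chunk}\label{hyper}
For a bounded complex $X$ of $R$-modules, $\HH^q_\m(X)$ is the $q$-th cohomology of the tensor product of $X$ with the \v Cech complex on homogeneous generators of $\m$, where $X_j$ sits in cohomological degree $-j$. It does not change when $X$ is localized at $\m$. The module $\HH^q_\m(X)$ has a finite filtration whose factors are subquotients of the modules $\HH^{q+j}_\m(X_j)$, and another one whose factors are subquotients of the modules $\HH^{q+j}_\m(\HH_j(X))$. If $X$ is homogeneous, then so are these filtrations.
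\end{chunk}

\section{Test complexes}\label{test}

The technical core of the paper is Proposition~\ref{core}, which produces a degree bound from an auxiliary free complex. Lemmas~\ref{first} and~\ref{flag} construct such complexes with small twists.

\begin{setup}\label{SU}
Adopt the notation of \ref{ring}. Let $C_\bullet:\ \cdots\to C_1\to C_0\to0$ be a homogeneous complex of finitely generated graded $R$-modules, and write $\HH_j=\HH_j(C_\bullet)$ and $M=\HH_0$. Fix integers $s\ge0$ and $t\ge1$ with $c=d-s-t\ge0$, and put $W=\HH^s_\m(M)$. Let $I\subset\m$ be a homogeneous ideal. Assume that
\begin{enumerate}[\rm(1)]
\item $\dim\HH_j\le s+j+t$ for $1\le j<c$, and
\item $\dim R/I\le d-t$, and $\dim\HH_j/I\HH_j\le s+j$ for $1\le j<c$.
\end{enumerate}
Condition (2) is automatic when $I=\m$.
\end{setup}

\begin{definition}\label{constants}
In Setup~\ref{SU}, for $1\le i\le t$ let $n_i$ be the least integer $n$ such that
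\[
\dim R/I_{\le n}\le d-i\quad\text{and}\quad\dim\HH_j/I_{\le n}\HH_j\le s+j+t-i\ \text{ for }1\le j<c.
\]
These integers exist by (2), and $0\le n_1\le\dots\le n_t$. Put $\sigma_0=0$ and
\[
\sigma_p=n_{t-p+1}+\dots+n_t\quad\text{for }1\le p\le t.
\]
For a prime $\p\subset\m$ that does not contain $I$, let $w(\p)=\min\{n\mid I_{\le n}\not\subset\p\}$. Put
\[
\phi_t(I)=\max\{w(\p_1)+\dots+w(\p_t)\mid\p_1\subset\dots\subset\p_t\subset\m,\ \dim A/\p_i=d-i+1\}.
\]
The primes $\p_i$ need not be homogeneous. None of them contains $I$, by (2).
\end{definition}

\begin{observation}\label{compare}
One has $\phi_t(I)\le\sigma_t$ and $\sigma_p\le p\,b_0(I)$. If $I=\m$, then $\sigma_t\le\Theta_t$. If $I=\m$ and $R$ is standard graded over a field, then $\sigma_p=p$ and $\phi_t(\m)=t$.
\end{observation}

\begin{proof}
A prime of dimension $d-i+1$ does not contain $I_{\le n_i}$, so $w(\p_i)\le n_i$. Also, $n_i\le b_0(I)$. Let $z_1,z_2,\dots$ be minimal homogeneous generators of $\m$, listed by decreasing degree. Modulo $\m_{\le\deg z_{t-i+1}}$, the ideal $\m$ is generated by $t-i$ elements, so the factor ring has dimension at most $t-i$. Hence $n_i\le\deg z_{t-i+1}$ when $I=\m$, and $\sigma_t\le\Theta_t$. The last assertion is immediate.
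\end{proof}

\begin{definition}\label{testdef}
In Setup~\ref{SU}, a \emph{test complex} is a homogeneous complex
\[
P:\quad0\lto P_t\lto\dots\lto P_1\lto P_0=R\lto0
\]
of finitely generated free modules such that the image of $P_1$ lies in $I$ and the following holds. There is a sequence $\mathbf y=y_1,\dots,y_t$ in $\m A$ with
\begin{equation}\label{cut}
\dim A/(\mathbf y)\le d-t\quad\text{and}\quad\dim\HH_j\otimes A/(\mathbf y)\le s+j\ \text{ for }1\le j<c,
\end{equation}
and there is a map of complexes $\psi:K\to P\otimes A$ with $\psi_0=\operatorname{id}_A$, where $K$ is the Koszul complex of $\mathbf y$ over $A$.
\end{definition}

\begin{proposition}\label{core}
Adopt Setup~{\rm\ref{SU}} and let $P$ be a test complex. Then $\topdeg(W/IW)\le\max\{\alpha,\beta\}$, where
\[
\alpha=\sup_{0\le j\le c,\ 0\le p\le t}\{a_{s+j+p}(C_j)+b_0(P_p)\},\qquad
\beta=\sup_{2\le p\le t}\{a_{s+p-1}(M)+b_0(P_p)\}.
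\]
\end{proposition}

\begin{proof}
The inclusion $P_0\subset P$ induces a homogeneous map $\iota:W\to\HH^s_\m(P\otimes M)$. It suffices to show that $\iota$ vanishes in degrees above $\alpha$, and that its kernel lies in $IW$ in degrees above $\beta$.

Let $D$ be the complex $0\to C_c\to\dots\to C_0\to0$. View $M$ as a complex concentrated in position zero, and let $E$ be the kernel of the surjection $D\to M$. The homology of $E$ consists of the modules $\HH_j$ in the positions $1\le j<c$ and of one finitely generated module in position $c$. Since $d-t=s+c$, condition \eqref{cut} gives
\[
\dim\HH_j(E)\otimes A/(\mathbf y)\le s+j\quad\text{for every }j.
\]
The module $\HH_n(K\otimes E)$ has a filtration by subquotients of the Koszul homology modules $\HH_p(K\otimes\HH_j(E))$ with $p+j=n$ and $p\ge0$. Therefore it has dimension at most $s+n$. Grothendieck's vanishing theorem and \ref{hyper} now give $\HH^{s+1}_\m(K\otimes E)=0$. Consequently the top row of the commutative diagram
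\[
\begin{CD}
\HH^s_\m(K\otimes D)@>>>\HH^s_\m(K\otimes M)\\
@V{\psi}VV @VV{\psi}V\\
\HH^s_\m(P\otimes D)@>{\pi}>>\HH^s_\m(P\otimes M)
\end{CD}
\]
is surjective. Because $\psi_0$ is the identity, $\iota$ factors through the right vertical map. Hence the image of $\iota$ lies in the image of $\pi$. Although $\psi$ need not be homogeneous, $\iota$ and $\pi$ are. By \ref{hyper}, the source of $\pi$ vanishes in degrees above $\alpha$. Thus $\iota$ vanishes in these degrees.

Next let $P^{(p)}\subset P$ be the subcomplex of terms in positions at most $p$. For $1\le p\le t$ there is a homogeneous exact sequence
\[
P_p\otimes\HH^{s+p-1}_\m(M)\lto\HH^s_\m(P^{(p-1)}\otimes M)\lto\HH^s_\m(P^{(p)}\otimes M),
\]
and $\iota$ is the composition of the maps on the right. For $p=1$ the map on the left is induced, up to sign, by $P_1\to P_0$, so its image lies in $IW$. For $p\ge2$ the map on the right is injective in degrees above $\beta$. This proves the assertion about the kernel.
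\end{proof}

\begin{lemma}\label{first}
In Setup~{\rm\ref{SU}} there is a test complex $P$ with $b_0(P_p)\le\sigma_p$ for all $p$.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_m$ be homogeneous generators of $I$, of degrees $\delta_1\le\dots\le\delta_m$. The $f_u$ with $\delta_u\le n$ generate $I_{\le n}$. The Koszul complex of $f_1,\dots,f_m$ has basis elements $e_J$ of degree $\sum_{u\in J}\delta_u$, for $J\subset\{1,\dots,m\}$. Call $J$ \emph{admissible} if there is an injection $\lambda:J\to\{1,\dots,t\}$ with $\delta_u\le n_{\lambda(u)}$ for all $u\in J$. Subsets of admissible sets are admissible, so the $e_J$ with $J$ admissible span a subcomplex $P$. It has length at most $t$, and $b_0(P_p)\le\sigma_p$.

We choose $y_i\in I_{\le n_i}A$ inductively so that
\[
\dim A/(y_1,\dots,y_i)\le d-i\quad\text{and}\quad\dim\HH_j\otimes A/(y_1,\dots,y_i)\le s+j+t-i
\]
for $1\le j<c$. For $i=0$ these inequalities hold by \ref{SU}(1). To pass from $i-1$ to $i$, the element $y_i$ has to avoid the primes of dimension $d-i+1$ that contain $y_1,\dots,y_{i-1}$, and the primes of dimension $s+j+t-i+1$ in the support of $\HH_j\otimes A/(y_1,\dots,y_{i-1})$. There are finitely many such primes, and by the definition of $n_i$ none contains $I_{\le n_i}$. So $y_i$ exists by prime avoidance. For $i=t$ we obtain \eqref{cut}.

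Now write
\begin{equation}\label{coeff}
y_i=\sum_ur_{iu}f_u\quad\text{with }r_{iu}\in A\text{ and }r_{iu}=0\text{ whenever }\delta_u>n_i.
\end{equation}
Let $\epsilon_1,\dots,\epsilon_t$ be the standard basis of $K_1$. The map of exterior algebras with $\epsilon_i\mapsto\sum_ur_{iu}e_u$ is a map of Koszul complexes. It is the identity in position zero, and its image lies in $P\otimes A$.
\end{proof}

To lower the last twist further, we choose the coefficients $r_{iu}$ so that the unwanted minors of the matrix $(r_{iu})$ fall into the ideal $(\mathbf y)$.

\begin{lemma}\label{flag}
In Setup~{\rm\ref{SU}}, assume that $\dim\HH_j\le s+j$ for $1\le j<c$. Then there is a test complex $P'$ with $b_0(P'_p)\le\sigma_p$ for $p<t$ and $b_0(P'_t)\le\phi_t(I)$.
\end{lemma}

\begin{proof}
Keep $f_u$, $\delta_u$, and $P$ from the previous proof. Let $P'\subset P$ be the subcomplex obtained by omitting the basis elements of $P_t$ of degree greater than $\phi_t(I)$. The conditions on $\HH_j$ in \eqref{cut} now hold for every $\mathbf y$. For a prime $\p$ not containing $I$, let $u(\p)$ be the least $u$ with $f_u\notin\p$. Then $w(\p)=\delta_{u(\p)}$.

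Suppose that $y_1,\dots,y_{i-1}$ have been chosen and that $A_i=A/(y_1,\dots,y_{i-1})$ has dimension $d-i+1$. Let $X_i$ be the finite set of primes of dimension $d-i+1$ that contain $y_1,\dots,y_{i-1}$. None of them contains $I_{\le n_i}$. Put
\[
X_{iu}=\{\p\in X_i\mid u(\p)=u\}\quad\text{and}\quad N_{iu}=\ker\Big(A_i\lto\prod_{\p\in X_{iu}}(A_i)_\p\Big).
\]
If $X_{iu}$ is empty, set $r_{iu}=0$. Otherwise $\delta_u\le n_i$, and $N_{iu}$ vanishes locally at each prime of $X_{iu}$. By prime avoidance we can then choose $r_{iu}\in A$ that annihilates $N_{iu}$ and lies in no prime of $X_{iu}$. The annihilator of $r_{iu}$ in $A_i$ is exactly $N_{iu}$, so $r_{iu}A_i$ embeds in the product of the Artinian rings $(A_i)_\p$, $\p\in X_{iu}$. In either case,
\begin{equation}\label{ass}
\Ass_A(r_{iu}A_i)\subset X_{iu}.
\end{equation}
In particular, $r_{iu}$ lies in every prime of $X_i\setminus X_{iu}$. Define $y_i=\sum_ur_{iu}f_u$. Modulo $\p\in X_{iu}$ we have $y_i\equiv r_{iu}f_u\not\equiv0$. Hence $\dim A_{i+1}=d-i$, and the construction continues. The resulting sequence satisfies \eqref{cut} and \eqref{coeff}, so it gives a map $\psi:K\to P\otimes A$ as before.

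We claim that
\begin{equation}\label{claim}
r_{1u_1}\cdots r_{tu_t}\in(y_1,\dots,y_{t-1})\quad\text{whenever}\quad\delta_{u_1}+\dots+\delta_{u_t}>\phi_t(I).
\end{equation}
Write $\rho_i=r_{1u_1}\cdots r_{iu_i}$ and suppose that $\rho_tA_t\ne0$. Let $\p_t$ be an associated prime of $\rho_tA_t$. If $i\ge2$ and $\p_i$ is associated to $\rho_iA_i$, then $\rho_i\neq0$ in $(A_i)_{\p_i}$, and therefore $\rho_{i-1}\neq0$ in $(A_{i-1})_{\p_i}$. So $\p_i$ contains an associated prime $\p_{i-1}$ of $\rho_{i-1}A_{i-1}$. This yields a chain $\p_1\subset\dots\subset\p_t$. Since $\rho_iA_i\subset r_{iu_i}A_i$, we have $\p_i\in X_{iu_i}$ by \eqref{ass}. Thus $\sum\delta_{u_i}=\sum w(\p_i)\le\phi_t(I)$, which proves \eqref{claim}.

Let $\epsilon=\epsilon_1\wedge\dots\wedge\epsilon_t$, and let $\widehat\epsilon_i$ be the same product with $\epsilon_i$ omitted. By \eqref{claim},
\[
\psi_t(\epsilon)=z+\sum_{i<t}y_iz_i\quad\text{with }z\in P'_t\otimes A\text{ and }z_i\in P_t\otimes A.
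\]
Define $h:K_{t-1}\to P_t\otimes A$ by $h(\widehat\epsilon_i)=(-1)^{i-1}z_i$ for $i<t$ and $h(\widehat\epsilon_t)=0$. Replace $\psi_t$ by $\psi_t-h\partial$ and $\psi_{t-1}$ by $\psi_{t-1}-\partial h$. The result is again a map of complexes. It sends $\epsilon$ to $z$, so it takes values in $P'\otimes A$. It is still the identity in position zero, because $h=0$ when $t=1$.
\end{proof}

\section{Generator degrees of local cohomology modules}\label{bounds}

We now combine the results of Section~\ref{test}.

\begin{theorem}\label{main}
Adopt Setup~{\rm\ref{SU}}. Let $\tau_p=\sigma_p$ for $0\le p<t$. Let $\tau_t=\phi_t(I)$ if $\dim\HH_j\le s+j$ for $1\le j<c$, and let $\tau_t=\sigma_t$ otherwise. Put
\[
\beta=\sup\{a_{s+p-1}(M)+\tau_p\mid2\le p\le t\}.
\]
\begin{enumerate}[\rm(a)]
\item Without further hypotheses,
\[
\topdeg(W/IW)\le\max\big\{\beta,\ a_{s+j+p}(C_j)+\tau_p\ \big|\ 0\le j\le c,\ 0\le p\le t\big\}.
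\]
\item Assume that $\depth C_j\ge s+j+t+1$ for $0\le j<c$. If $R$ is Cohen-Macaulay, then
\[
\topdeg(W/IW)\le\max\{\beta,\ b_0(C_c)+a(R)+\tau_t\}.
\]
If instead $\depth C_c\ge d$, then $\topdeg(W/IW)\le\max\{\beta,\ a_d(C_c)+\tau_t\}$.
\item If $R_0$ is Artinian or $W$ is finitely generated, then each of these bounds is also a bound for $b_0(W)$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $\HH^\ell_\m(M)=0$ for $s<\ell<s+t$, then $\beta=-\infty$. Hence, under the hypotheses of \cite[4.3]{KPU}, the case $I=\m$ gives
\[
b_0(\HH^s_\m(M))\le b_0(C_c)+a(R)+\phi_t(\m),
\]
which implies \eqref{KPUbound} by Observation~\ref{compare}. The conditions on $C_\bullet$ in \ref{SU}(1) and in part (b) are exactly those under which \cite[3.6]{KPU} bounds $a_{s+t}(M)$. They depend on $s$ and $t$ only through $s+t$.
\end{remark}

\begin{proof}
Part (a) follows from Proposition~\ref{core} and Lemmas~\ref{first} and~\ref{flag}.

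In (b), the terms $a_{s+j+p}(C_j)$ with $j<c$ are $-\infty$. If $\depth C_c\ge d$, then so are the terms with $j=c$ and $p<t$, and only $a_d(C_c)+\tau_t$ remains. If $R$ is Cohen-Macaulay, choose a homogeneous surjection $F\to C_c$ with $F$ free of finite rank and $b_0(F)=b_0(C_c)$. Replace $C_c$ by $F$, replace $C_{c+1}$ by the preimage in $F$ of the image of $C_{c+1}$, and replace all later terms by zero. This does not change $\HH_j$ for $j\le c$. The previous case applies, with $a_d(F)=b_0(C_c)+a(R)$.

Part (c) is \ref{nak}.
\end{proof}

The case $s=0$, $t=1$ is the one needed for blowup algebras in \cite{KPU-BA}. In \cite[4.8]{KPU} the following bound is proved when $\dim\HH_j\le j$.

\begin{corollary}\label{poly}
Let $R$ be a standard graded polynomial ring in $d\ge1$ variables over a field, and let $C_\bullet$ be a homogeneous complex of finitely generated free modules with $C_j=0$ for $j<0$ and $\HH_0(C_\bullet)=M$. If $\dim\HH_j(C_\bullet)\le j+1$ for $1\le j\le d-2$, then
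\[
b_0(\HH^0_\m(M))\le b_0(C_{d-1})-d+1.
\]
\end{corollary}

\begin{proof}
Use Theorem~\ref{main} with $s=0$, $t=1$, and $I=\m$.
\end{proof}

When the intermediate local cohomology modules do not vanish, the term $\beta$ can be estimated by applying the theorem to these modules in turn.

\begin{corollary}\label{ann}
Adopt Setup~{\rm\ref{SU}} with $I=\m$ and $R$ a standard graded Cohen-Macaulay algebra over a field. Assume that $\depth C_j\ge s+j+t+1$ for $0\le j<c$, and put $B=b_0(C_c)+a(R)$.
\begin{enumerate}[\rm(a)]
\item If $\m^{\kappa_\ell}\HH^\ell_\m(M)=0$ for $s<\ell<s+t$, where $\kappa_\ell\ge0$, then
\[
b_0(\HH^s_\m(M))\le B+t+\kappa_{s+1}+\dots+\kappa_{s+t-1}.
\]
\item Let $t\ge2$ and $\kappa\ge1$. Suppose that, for $s<\ell<s+t$, the module $\HH^\ell_\m(M)$ is annihilated by a homogeneous ideal $J_\ell\subset\m$ with $b_0(J_\ell)\le\kappa$ and $\dim R/J_\ell\le\ell$. Then
\[
b_0(\HH^s_\m(M))\le B+(2t-3)\kappa+2.
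\]
\end{enumerate}
\end{corollary}

\begin{remark}
By local duality, the annihilator of $\HH^\ell_\m(M)$ defines a ring of dimension at most $\ell$. So an integer $\kappa$ as in (b) exists for every $M$.
\end{remark}

\begin{proof}
For $s\le\ell<s+t$ we may apply Theorem~\ref{main}(b) with $(\ell,s+t-\ell)$ in place of $(s,t)$; the integer $c$ stays the same. With the ideal $\m$ this gives
\begin{equation}\label{rec}
b_0(\HH^\ell_\m(M))+\ell\le\max\{B+s+t,\ a_q(M)+q+1\mid\ell<q<s+t\}.
\end{equation}

(a) We have $a_q(M)+1\le b_0(\HH^q_\m(M))+\kappa_q$. Descending induction on $\ell$ in \eqref{rec} gives
\[
b_0(\HH^\ell_\m(M))+\ell\le B+s+t+\sum_{\ell<q<s+t}\kappa_q.
\]
Take $\ell=s$.

(b) Let $\ell>s$ and $v=s+t-\ell$. The ideal $J_\ell$ satisfies \ref{SU}(2) for the pair $(\ell,v)$, because $\ell\le d-v$. Its constants satisfy $\tau_p\le p\kappa$, so
\[
a_\ell(M)\le\max\{B+v\kappa,\ a_{\ell+p-1}(M)+p\kappa\mid2\le p\le v\}.
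\]
Induction on $v$ yields $a_\ell(M)\le B+(2v-1)\kappa$. Substitute this in \eqref{rec} with $\ell=s$. The largest of the resulting bounds comes from $q=s+1$ and is the asserted one.
\end{proof}

Taking $I$ inside the annihilator of $W$ gives a bound for the top degree.

\begin{corollary}\label{top}
Let $R$ be Cohen-Macaulay, $M$ a finitely generated graded module, $s\ge0$, and $1\le t\le d-s$. Assume that $\HH^\ell_\m(M)=0$ for $s<\ell<s+t$, and that $\HH^s_\m(M)$ is annihilated by a homogeneous ideal $I\subset\m$ with $\dim R/I\le d-t$. Then
\[
a_s(M)\le b_{d-s-t}(M)+a(R)+\phi_t(I).
\]
In particular, if $d\ge1$ and $I$ is $\m$-primary, then $\topdeg R/I\le a(R)+\phi_d(I)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main}(b) to a minimal free resolution of $M$. For the last statement take $M=R/I$, $s=0$, and $t=d$.
\end{proof}

If $I$ contains a homogeneous regular sequence of length $t$, then $\phi_t(I)$ is at most the sum of its degrees. With that sum as the constant, inequalities of this type appear in \cite[Section 4]{EHU}, and the last statement is Macaulay's bound. The gain can be large even in a standard graded polynomial ring. For $I=(xy,xz,y^n,z^n,x^{2n-2})\subset k[x,y,z]$ with $n\ge2$ one has $\phi_3(I)=2n+2$, whereas the degrees of a maximal homogeneous regular sequence in $I$ add up to at least $3n$.

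\section{Sharpness of the bounds}\label{sharpness}

We first show that neither the dimension hypothesis nor the constant $\sigma_t$ can be improved.

\begin{example}\label{dimsharp}
Let $R=k[x_1,\dots,x_d]$ with $\deg x_i=g_i$ and $g_1\ge\dots\ge g_d\ge1$, and let $I=\m$. Fix $s$, $t$, and $1\le j<c$, and let $e$ be $s+j+t$ or $s+j+t+1$. Put $S=k[x_1,\dots,x_e]$. Let $T$ be the part of the Koszul complex of $x_1,\dots,x_e$ over $S$ in positions $s,\dots,s+j$, renumbered to start at zero. Let $C_\bullet$ be the tensor product over $k$ of $T$ with the Koszul resolution of $k$ over $k[x_{e+1},\dots,x_d]$.

This is a free $R$-complex of length $j+d-e$ with the same homology as $T$. The module $M$ is the $s$-th syzygy of $k$ over $S$, so $W=k$, $b_0(W)=0$, and $\HH^\ell_\m(M)=0$ for $s<\ell<e$. The only other homology is $\HH_j$, a nonzero torsion-free $S$-module, of dimension $e$.

If $e=s+j+t+1$, then $C_c=0$ and \eqref{KPUbound} fails, whatever constant is used. So the bound in \ref{SU}(1) cannot be raised in position $j$.

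If $e=s+j+t$, then $n_i=g_{e-i+1}$ and
\[
b_0(C_c)+a(R)=-(g_{e-t+1}+\dots+g_e)=-\sigma_t.
\]
So equality holds in Theorem~\ref{main}(b). When the weights are distinct, $\sigma_t$ exceeds $\phi_t(\m)=g_{d-t+1}+\dots+g_d$. Thus the extra hypothesis in Lemma~\ref{flag} is needed.
\end{example}

The examples for $\phi_t$ are built from iterated syzygies, in the manner of the Cohen-Macaulay approximations of Auslander and Buchweitz \cite{AB}.

\begin{proposition}\label{sharp}
Let $R$ be Cohen-Macaulay with $R_0=k$ a field. Assume that either
\begin{enumerate}[\rm(1)]
\item $R$ is standard graded, or
\item $R$ has a $\mathbb Z^n$-grading, refining the given one, such that $R/\p$ is Cohen-Macaulay for every $\mathbb Z^n$-homogeneous prime $\p$.
\end{enumerate}
Then for all $s\ge0$ and $t\ge1$ with $c=d-s-t\ge0$ there is a module $M$, with a resolution $C_\bullet$ by maximal Cohen-Macaulay modules, such that conditions {\rm(i)--(iv)} of the Introduction hold and
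\[
b_0(\HH^s_\m(M))=a_d(C_c)+\phi_t(\m).
\]
If $R$ is Gorenstein, then $C_c$ is free, so the right side equals $b_0(C_c)+a(R)+\phi_t(\m)$.
\end{proposition}

\begin{remark}
Condition (2) holds for weighted polynomial rings, for Cohen-Macaulay Stanley-Reisner rings with any positive weights, and for Cohen-Macaulay domains of dimension at most two. By Hochster's theorem \cite[6.3.5]{BH} it also holds for normal affine semigroup rings with any positive monomial grading. We do not know whether $\phi_t(\m)$ is optimal for every Cohen-Macaulay ring.
\end{remark}

\begin{proof}
We first find homogeneous surjections $R\to Q_1\to\dots\to Q_t$ of Cohen-Macaulay rings with $\dim Q_i=d-i+1$ such that the integers $w_i=\indeg\m Q_i$ satisfy $\sum w_i\ge\phi_t(\m)$. In case (1), factor out a homogeneous regular sequence, one element at a time.

In case (2), take a chain $\p_1\subset\dots\subset\p_t$ that attains $\phi_t(\m)$. Let $\p_i^*$ be the prime generated by the $\mathbb Z^n$-homogeneous elements of $\p_i$. Then $w(\p_i^*)=w(\p_i)$, and $\p_i^*$ has height at most $i-1$. Embed the $\p_i^*$ in a maximal chain $\q_1\subset\q_2\subset\dots\subset\m$ of $\mathbb Z^n$-homogeneous primes. Minimal primes of $\mathbb Z^n$-homogeneous ideals are $\mathbb Z^n$-homogeneous, so the principal ideal theorem shows that this chain is maximal among all chains of primes. Hence $\q_i$ has height $i-1$ and contains $\p_i^*$. The rings $Q_i=R/\q_i$ have the required property.

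Next we construct, by descending induction on $i$, a homogeneous exact sequence
\begin{equation}\label{seq}
0\lto N\lto G_{t-i}\lto\dots\lto G_0\lto k\lto0
\end{equation}
of $Q_i$-modules in which the $G_j$ are maximal Cohen-Macaulay and $\indeg N\ge w_i+\dots+w_t$. For $i=t$ take $0\to\m Q_t\to Q_t\to k\to0$. Given the sequence for $i+1$, break it into short exact sequences, choose minimal free covers over $Q_i$ of their end terms, and apply the horseshoe lemma. The kernels form an exact sequence that ends in $\m Q_i$. Its middle terms are first syzygies of modules of depth $\dim Q_i-1$, so they are maximal Cohen-Macaulay over $Q_i$. Its left term is the minimal first syzygy of $N$ over $Q_i$, whose initial degree is at least $\indeg N+w_i$. Splicing with $0\to\m Q_i\to Q_i\to k\to0$ completes the induction.

Take \eqref{seq} for $i=1$ and continue it by a minimal free $R$-resolution of $N$. We obtain a resolution $G_\bullet$ of $k$ by maximal Cohen-Macaulay $R$-modules, with $G_t$ free and $\indeg G_t\ge\phi_t(\m)$. Let $\omega$ be the graded canonical module of $R$, and put
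\[
C_j=\Hom_R(G_{d-s-j},\omega)\quad\text{for }0\le j\le d-s.
\]
Resolutions by maximal Cohen-Macaulay modules compute $\Ext_R(-,\omega)$. Therefore $\HH_j(C_\bullet)=\Ext_R^{d-s-j}(k,\omega)=0$ for $j\ge1$, and $C_\bullet$ resolves $M=\HH_0(C_\bullet)$. Dualizing again gives $\Ext^j_R(M,\omega)=\HH_{d-s-j}(G_\bullet)$ for $j\ge1$. By local duality, $\HH^s_\m(M)=k$, in degree zero, and $\HH^\ell_\m(M)=0$ for every other $\ell<d$.

Finally, $C_c=\Hom_R(G_t,\omega)$ is a direct sum of shifts of $\omega$, and $a_d(\omega)=0$. Hence $a_d(C_c)=-\indeg G_t\le-\phi_t(\m)$. Theorem~\ref{main} gives the opposite inequality.
\end{proof}

\begin{example}
Let $R=k[x_1,x_2,x_3,x_4]/(x_1x_3,x_1x_4,x_2x_4)$, the Stanley-Reisner ring of a path, and give the variables the degrees $2n-1,1,n,n$. By the proof above, $\phi_2(\m)$ is attained on a chain of monomial primes, so it is the largest total weight of an edge. Thus the optimal constant is $\phi_2(\m)=2n$, while $\sigma_2=\Theta_2=3n-1$.
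\end{example}

\section{Applications to curves and blowup algebras}\label{apps}

For $m=1$, the next bound is proved in \cite[5.1 and 5.2]{KPU} with the largest generator $h_\ell$ in place of $h_1$.

\begin{corollary}\label{curve}
Let $h_1<\dots<h_\ell$ be the minimal generators of a numerical semigroup with Frobenius number $F$. Let $\p$ be the kernel of the map $k[x_1,\dots,x_\ell]\to k[\theta]$ with $x_i\mapsto\theta^{h_i}$, where $\deg x_i=h_i$. Then, for every $m\ge1$,
\[
b_0\big(\p^{(m+1)}/\p\p^{(m)}\big)\le b_0(\p^{(m)})+F+h_1.
\]
In particular, $b_0(\p^{(2)})\le\max\{b_0(\p)+F+h_1,\ 2b_0(\p)\}$.
\end{corollary}

\begin{proof}
The ring $R=k[x_1,\dots,x_\ell]/\p$ is a one-dimensional domain with $a(R)=F$ and $\phi_1(\m)=h_1$. The $R$-module $M=\p^{(m)}/\p\p^{(m)}$ has $\HH^0_\m(M)=\p^{(m+1)}/\p\p^{(m)}$. Apply Theorem~\ref{main} with $s=0$, $t=1$, and $I=\m$ to a minimal free resolution of $M$.
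\end{proof}

\begin{example}
For the semigroup $\langle3,4,5\rangle$ one has $\p=(y^2-xz,\,x^3-yz,\,z^2-x^2y)$. Corollary~\ref{curve} gives $b_0(\p^{(2)}/\p^2)\le10+2+3=15$, and the earlier bound is $17$. The value $15$ is attained. The form $g=x^5+xy^3-3x^2yz+z^3$ of degree $15$ satisfies
\[
xg=(x^3-yz)^2-(y^2-xz)(z^2-x^2y),
\]
so it lies in $\p^{(2)}$. It is not in $\p^2+(x,y,z)\p^{(2)}$, because it involves $z^3$, the ideal $\p^2$ starts in degree $16$, and $\p^{(2)}$ is zero in degree $10$.
\end{example}

The next corollary was proved in \cite[5.7]{KPU} under the assumption that $\Tor_1$ has dimension at most one. The present form covers every linear section of a projective curve, including those by linear spaces that contain a component.

\begin{corollary}
Let $R=k[x_1,\dots,x_d]$ be standard graded, $\mathfrak a\subset\m$ a homogeneous ideal, and $\overline R$ the factor ring of $R$ by $e\le d-2$ independent linear forms. Let $J$ be the saturation of $\mathfrak a\overline R$. If $\dim\Tor_1^R(R/\mathfrak a,\overline R)\le2$, then
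\[
b_0(J)\le\max\{b_0(\mathfrak a),\ b_{d-e-2}(\mathfrak a)-d+e+1\}.
\]
\end{corollary}

\begin{proof}
Let $C_\bullet$ be the tensor product of $\overline R$ with a minimal free resolution of $R/\mathfrak a$. By the rigidity of $\Tor$ over regular local rings \cite[2.1]{A}, each $\HH_j(C_\bullet)$ with $j\ge1$ is supported in the support of $\HH_1(C_\bullet)$, so it has dimension at most two. Corollary~\ref{poly}, applied over $\overline R$, shows that $J/\mathfrak a\overline R$ is generated in degrees at most $b_{d-e-1}(R/\mathfrak a)-(d-e)+1$.
\end{proof}

Let $\mathfrak a$ be a linearly presented ideal in a polynomial ring, generated in degree $\delta$ and of linear type on the punctured spectrum. Eisenbud and Ulrich conjectured that the torsion of $\Sym_\ell(\mathfrak a)$ is generated in degree $\ell\delta$; see the introduction of \cite{EHU}. This says that $\mathfrak a$ is of \emph{fiber type}: its Rees algebra is defined by the equations of the symmetric algebra together with those of the special fiber. For results on the generator degrees of this torsion see \cite{EHU,KPU-BA,CPU}. We obtain the following case.

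\begin{corollary}\label{fiber}
Let $R=k[x_1,\dots,x_d]$ be standard graded over a field of characteristic zero. Let $\mathfrak a\ne0$ be an ideal generated in degree $\delta$ that has a linear resolution and is of linear type locally at every homogeneous prime other than $\m$. Assume that $\pd\mathfrak a_\p\le1$ for every homogeneous prime $\p$ with $\dim R/\p\ge3$. Then the torsion of $\Sym_\ell(\mathfrak a)$ is generated in degree $\ell\delta$ for every $\ell\ge1$.

The assumption on projective dimension holds automatically if $\dim R/\mathfrak a\le2$ or if $d\le5$.
\end{corollary}

\begin{proof}
Let $F_\bullet$ be the minimal free resolution of $\mathfrak a$, and let $C_\bullet$ be the complex of coinvariants of $F_\bullet^{\otimes\ell}$ under the symmetric group, acting with the usual signs. In characteristic zero it is a direct summand of $F_\bullet^{\otimes\ell}$. Hence $C_j$ is free and generated in degree $\ell\delta+j$, and $\HH_0(C_\bullet)=\Sym_\ell(\mathfrak a)$.

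Let $\p$ be a homogeneous prime with $\dim R/\p\ge3$. Taking coinvariants is exact, so we may compute the homology of $(C_\bullet)_\p$ from any free resolution of $\mathfrak a_\p$. We use one of the form $0\to R_\p^{n-1}\to R_\p^n$. Its $\ell$-th symmetric power is a graded strand of the Koszul complex on the $n-1$ linear forms that define $\Sym(\mathfrak a_\p)$ in $R_\p[T_1,\dots,T_n]$. Since $\mathfrak a_\p$ is of linear type, these forms define the Rees algebra, so they generate an ideal of height $n-1$. Their Koszul complex is therefore acyclic.

It follows that $\dim\HH_j(C_\bullet)\le2$ for all $j\ge1$. The torsion of $\Sym_\ell(\mathfrak a)$ is $\HH^0_\m(\Sym_\ell(\mathfrak a))$. By Corollary~\ref{poly} it is generated in degrees at most $\ell\delta$, and $\Sym_\ell(\mathfrak a)$ has no elements of smaller degree.

For the last assertion, let $\dim R/\p\ge3$. If $\dim R/\mathfrak a\le2$, then $\mathfrak a_\p=R_\p$. If $d\le5$, then $R_\p$ is regular of dimension at most two.
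\end{proof}

\end{document}
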